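\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\KG}{K(\mathbf{G})}
\newcommand{\KF}{K45(\mathbf{G})}
\newcommand{\KD}{KD45(\mathbf{G})}
\newcommand{\PG}{\Pi\mathcal{G}}
\newcommand{\PNG}{\Pi^{*}\mathcal{G}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\Var}{\mathit{Var}}

\begin{document}

\title{A short proof of possibilistic completeness\\ for K45-like G\"odel modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

In \emph{possibilistic logic} \cite{DLP}, the beliefs of an agent are described by a map $\pi\colon W\to[0,1]$ that says how plausible each world is. If propositions are evaluated in G\"odel fuzzy logic \cite{Hajek}, such a map gives each proposition $\varphi$ the degrees of necessity and possibility
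\[
N(\varphi)=\inf_{w\in W}\bigl(\pi(w)\Rightarrow w(\varphi)\bigr),\qquad
\Pi(\varphi)=\sup_{w\in W}\min\bigl(\pi(w),w(\varphi)\bigr),
\]
where $x\Rightarrow y$ is $1$ for $x\le y$ and $y$ for $x>y$.

These expressions are a special case of the G\"odel--Kripke semantics of Caicedo and Rodr\'iguez \cite{CR}. There one has a relation $R\colon W\times W\to[0,1]$, and the values of $\Box\varphi$ and $\Diamond\varphi$ at a world $x$ are computed as above with $\pi=R(x,\cdot)$. The logic $\KF$, which has the modal axioms 4 and 5, is sound for transitive and Euclidean relations. The question is whether it is complete for the relations that ignore their first argument, as classical K45 is \cite{Pie}.

Bou, Esteva, Godo and Rodr\'iguez \cite{BEGR} stated such a result for the serial extension $\KD$. Rodr\'iguez, Tuyt, Esteva and Godo \cite{RTEG} reported flaws in that argument and proved finite strong completeness for both logics, together with a finite model property. The worlds of their canonical model are valuations that satisfy all theorems of the logic and agree on finitely many modal formulas. Witnesses for $\Box$ and $\Diamond$ are obtained from two auxiliary theories. Each witness is then spliced with a second valuation, and a long induction and case analysis show that the result still satisfies all theorems.

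In this paper we give a short proof of their result. We drop the requirement that worlds satisfy the theorems, and admit \emph{every} valuation with the prescribed values on the relevant modal formulas. By symmetry, each infimum and supremum in the truth lemma is then the value of $\bot$, $\top$ or one of these modal formulas. Both modal cases thereby reduce to a single application of propositional completeness, and no witnesses have to be built. The only result we use without proof is the completeness of propositional G\"odel logic.

Several ingredients are borrowed. The canonical possibility distribution, and the coding of order relations by formulas, come from \cite{CR,RTEG}. Moving truth values while fixing a finite set is the technique of Caicedo, Metcalfe, Rodr\'iguez and Rogger \cite{CMRR}. Our use of it is a semantic form of the elimination of propositional quantifiers in G\"odel logic, due to Baaz and Veith \cite{BV}. It is close in spirit to the completeness proofs by interpolation that Cintula, Metcalfe and Tokuda \cite{CMT} give for S5-like logics.

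Section~\ref{sec:prelim} collects the facts we need about G\"odel logic, and Section~\ref{sec:logic} those about $\KF$. Completeness is proved in Section~\ref{sec:compl}, and the finite model theorem of \cite{RTEG} in Section~\ref{sec:dec}. Section~\ref{sec:concl} has some closing comments. Our references to \cite{RTEG} are to its arXiv version.

\section{Preliminaries on propositional and modal G\"odel logic}\label{sec:prelim}

Formulas are built from a countable set $\Var$ of variables using $\bot,\wedge,\to,\Box,\Diamond$. We write $\neg\varphi$ for $\varphi\to\bot$, $\top$ for $\neg\bot$, and $\varphi\vee\psi$ for $((\varphi\to\psi)\to\psi)\wedge((\psi\to\varphi)\to\varphi)$. A formula is \emph{modal} if it has the form $\Box\psi$ or $\Diamond\psi$. An \emph{atom} is a variable or a modal formula.

A \emph{valuation} is an arbitrary map from atoms to $[0,1]$. It is extended to all formulas by reading $\bot,\wedge,\to$ as $0,\min,\Rightarrow$. We write $u(\Gamma)=1$ if $u(\gamma)=1$ for all $\gamma\in\Gamma$. Let $\vdash_G$ denote derivability by modus ponens from the instances of the intuitionistic axioms and of $(\varphi\to\psi)\vee(\psi\to\varphi)$. As there are countably many atoms, the standard completeness theorem for G\"odel logic applies.

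\begin{proposition}[{see \cite[Section 4.2]{Hajek}}]\label{prop:G}
For any set of formulas $\Gamma\cup\{\varphi\}$, we have $\Gamma\vdash_G\varphi$ iff $u(\varphi)=1$ for every valuation $u$ with $u(\Gamma)=1$.
\end{proposition}

We need two elementary facts about maps of the unit interval.

\begin{lemma}\label{lem:hom}
Let $f\colon[0,1]\to[0,1]$ be non-decreasing, with $f(0)=0$ and $f(1)=1$. Suppose that $x<y$ implies $f(x)<f(y)$ or $f(x)=1$. Then $f$ commutes with $\min$ and $\Rightarrow$. Hence $f\circ w$ is a valuation whenever $w$ is.
\end{lemma}

\begin{proof}
Monotonicity takes care of $\min$, and of $y\Rightarrow x$ for $y\le x$. If $x<y$, then $f(y\Rightarrow x)=f(x)$, and in both cases of the hypothesis this equals $f(y)\Rightarrow f(x)$.
\end{proof}

For a finite set $T$ with $\{0,1\}\subseteq T\subseteq[0,1]$, put
\[
\lfloor x\rfloor_T=\max\{t\in T:t\le x\},\qquad \lceil x\rceil_T=\min\{t\in T:t\ge x\}.
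\]
Let $H_T$ be the group of increasing bijections of $[0,1]$ that fix each point of $T$. Lemma~\ref{lem:hom} applies to all its members.

\begin{lemma}\label{lem:round}
Let $\emptyset\ne S\subseteq[0,1]$ and $H_TS=\{h(x):h\in H_T,\ x\in S\}$. Then
\[
\inf H_TS=\lfloor\inf S\rfloor_T,\qquad \sup H_TS=\lceil\sup S\rceil_T .
\]
In particular, if $H_TS=S$, then $\inf S$ and $\sup S$ belong to $T$.
\end{lemma}

\begin{proof}
A point of $T$ is fixed by $H_T$. A point strictly between consecutive elements $t<t'$ of $T$ has orbit $(t,t')$, as piecewise linear maps show. So $\inf_h h(x)=\lfloor x\rfloor_T$ for every $x$. Each $h$ preserves infima, whence $\inf H_TS=\inf_h h(\inf S)=\lfloor\inf S\rfloor_T$. Suprema are symmetric.
\end{proof}

The basic modal logic $\KG$ of \cite{CR}, presented as in \cite{RTEG}, extends G\"odel logic by
\[
\begin{array}{ll}
(K_\Box) & \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)\\
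(K_\Diamond) & \Diamond(\varphi\vee\psi)\to(\Diamond\varphi\vee\Diamond\psi)\\
(F_\Diamond) & \neg\Diamond\bot\\
(P) & \Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi)\\
(FS2) & (\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi)\\
(Nec) & \text{from }\varphi\text{ infer }\Box\varphi .
\end{array}
\]

\begin{remark}
The list printed in \cite{RTEG} has $\Box\top$, which follows from $(Nec)$, in place of $(F_\Diamond)$. We treat this as a misprint: $(F_\Diamond)$ is an axiom in \cite{CR} and is used in the proofs of \cite{RTEG}. It cannot be omitted, because the valuations that send every modal formula to $1$ satisfy everything derivable without it, even with the axioms of the next section.
\end{remark}

\section{The logic $\KF$}\label{sec:logic}

The logic $\KF$ is $\KG$ together with
\[
\begin{array}{ll@{\qquad\qquad}ll}
(4_\Box)&\Box\varphi\to\Box\Box\varphi & (4_\Diamond)&\Diamond\Diamond\varphi\to\Diamond\varphi\\
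(5_\Box)&\Diamond\Box\varphi\to\Box\varphi & (5_\Diamond)&\Diamond\varphi\to\Box\Diamond\varphi ,
\end{array}
\]
and $\KD$ has the further axiom $\Diamond\top$. Let $\Th$ be the set of theorems of $\KF$. In derivations from assumptions, $(Nec)$ is applied to theorems only. Thus $\Gamma\vdash_{\KF}\varphi$ means $\Gamma\cup\Th\vdash_G\varphi$, and likewise for $\KD$.

Call a formula $\lambda$ \emph{rigid} if $\lambda\to\Box\lambda$ and $\Diamond\lambda\to\lambda$ belong to $\Th$. The next proposition contains all the modal derivations we need. It is essentially known; compare \cite[Proposition 3.1 and Lemma 3.1]{RTEG}.

\begin{proposition}\label{prop:rigid}
\leavevmode
\begin{itemize}
\item[(i)] $\Box(\Box\psi\to\psi)$ and $\Box(\psi\to\Diamond\psi)$ belong to $\Th$ for every $\psi$.
\item[(ii)] Every formula built from $\bot$ and modal formulas by means of $\to$ is rigid.
\end{itemize}
\end{proposition}

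\begin{proof}
(i) Apply $(FS2)$ to $(5_\Box)$ and to $(5_\Diamond)$.

(ii) Modal formulas are rigid by the four axioms above, and $\bot$ is rigid by $(F_\Diamond)$. Let $\lambda$ and $\mu$ be rigid. From $\Diamond\lambda\to\lambda$ and $\mu\to\Box\mu$ we get $(\lambda\to\mu)\to(\Diamond\lambda\to\Box\mu)$, so $(FS2)$ gives $(\lambda\to\mu)\to\Box(\lambda\to\mu)$. Next, applying $(Nec)$, $(K_\Box)$ and $(P)$ to $\lambda\to((\lambda\to\mu)\to\mu)$ gives
\[
\Box\lambda\to(\Diamond(\lambda\to\mu)\to\Diamond\mu).
\]
With $\lambda\to\Box\lambda$ and $\Diamond\mu\to\mu$, this yields $\Diamond(\lambda\to\mu)\to(\lambda\to\mu)$.
\end{proof}

\section{Possibilistic semantics and completeness}\label{sec:compl}

\begin{definition}[\cite{RTEG}]
A \emph{$\Pi G$-model} $\langle W,\pi,e\rangle$ consists of a non-empty set $W$ and maps $\pi\colon W\to[0,1]$ and $e\colon W\times\Var\to[0,1]$. Each $e(w,\cdot)$ is extended to a valuation by the recursive clauses
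\begin{align*}
e(w,\Box\psi)&=\inf_{y\in W}\bigl(\pi(y)\Rightarrow e(y,\psi)\bigr),\\
e(w,\Diamond\psi)&=\sup_{y\in W}\min\bigl(\pi(y),e(y,\psi)\bigr).
\end{align*}
The model is \emph{normalised} if $\sup_y\pi(y)=1$. A formula is \emph{valid} in the model if it has value $1$ at every world. We write $\Gamma\models_{\PG}\varphi$ if, in every $\Pi G$-model, $\varphi$ has value $1$ at each world where all members of $\Gamma$ do. Restricting to normalised models defines $\models_{\PNG}$.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
In each $\Pi G$-model, the axioms of $\KF$ are valid and the rules preserve validity.
\end{lemma}

\begin{proof}
This is clear for the rules, the propositional axioms, $(K_\Diamond)$ and $(F_\Diamond)$. A modal formula has the same value $c$ at all worlds, and $\min(\pi(y),c)\le c\le(\pi(y)\Rightarrow c)$. This gives the axioms 4 and 5. Finally, at each world $y$, writing formulas for their values at $y$, we have
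\begin{align*}
\min(\pi(y),\Box(\varphi\to\psi),\Box\varphi)&\le\psi,\\
\min(\pi(y),\Box(\varphi\to\psi),\varphi)&\le\min(\pi(y),\psi)\le\Diamond\psi,\\
\min(\pi(y),\Diamond\varphi\to\Box\psi,\varphi)&\le\min(\pi(y),\Box\psi)\le\psi .
\end{align*}
Residuating and taking the infimum or supremum over $y$ gives $(K_\Box)$, $(P)$ and $(FS2)$, respectively.
\end{proof}

For completeness, fix a valuation $v$ with $v(\Th)=1$ and a finite set $\Sigma$ of formulas closed under subformulas. Let $\Delta$ consist of $\bot$, $\top$ and the modal formulas in $\Sigma$. All members of $\Delta$ are rigid. Put
\[
\sigma=\bigwedge_{\Box\psi\in\Sigma}(\Box\psi\to\psi)\ \wedge\bigwedge_{\Diamond\psi\in\Sigma}(\psi\to\Diamond\psi),
\]
where an empty conjunction is $\top$. The \emph{canonical model} $\langle W,\pi,e\rangle$ is given by:
\begin{itemize}
\item $W$ is the set of all valuations that agree with $v$ on $\Delta$;
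\item $\pi(w)=w(\sigma)$;
\item $e(w,p)=w(p)$ for $p\in\Var$.
\end{itemize}
Note that $v\in W$, and that the other worlds need not satisfy $\Th$.

\begin{lemma}\label{lem:key}
Let $\chi$ be any formula. If $\pi(w)\le w(\chi)$ for all $w\in W$, then $v(\Box\chi)=1$.
\end{lemma}

\begin{proof}
The set $B=\{\theta:v(\Box\theta)=1\}$ contains $\Th$ by $(Nec)$ and is closed under modus ponens by $(K_\Box)$. So it is closed under $\vdash_G$, and $\sigma\in B$ by Proposition~\ref{prop:rigid}(i). With $\lambda,\mu$ ranging over $\Delta$, let
\[
D=\{\lambda\to\mu: v(\lambda)\le v(\mu)\}\ \cup\ \{(\mu\to\lambda)\to\mu: v(\lambda)<v(\mu)\}.
\]
The members of $D$ have value $1$ under $v$ and are rigid by Proposition~\ref{prop:rigid}(ii), so $D\subseteq B$. It therefore suffices to prove $D\cup\{\sigma\}\vdash_G\chi$, for which we use Proposition~\ref{prop:G}.

Let $u$ be a valuation with $u(D)=u(\sigma)=1$. For $\lambda,\mu\in\Delta$, the two parts of $D$ say:
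\begin{itemize}
\item[(a)] if $v(\lambda)\le v(\mu)$, then $u(\lambda)\le u(\mu)$;
\item[(b)] if $v(\lambda)<v(\mu)$ and $u(\lambda)=u(\mu)$, then $u(\mu)=1$.
\end{itemize}
By (a), the assignment $v(\lambda)\mapsto u(\lambda)$ is a well-defined non-decreasing map on the finite set $v[\Delta]$. It fixes $0$ and $1$, since $\bot,\top\in\Delta$. Extend it to $f\colon[0,1]\to[0,1]$ by linear interpolation. Then $f$ is onto. By (b), each linear piece of $f$ is strictly increasing or constantly $1$, so Lemma~\ref{lem:hom} applies to $f$.

For each atom $q$, choose $w(q)$ with $f(w(q))=u(q)$, taking $w(q)=v(q)$ when $q\in\Delta$. Then $w\in W$. The valuations $f\circ w$ and $u$ agree on atoms, hence everywhere. By hypothesis $w(\sigma)\le w(\chi)$, and so
\[
u(\chi)=f(w(\chi))\ge f(w(\sigma))=u(\sigma)=1.\qedhere
\]
\end{proof}

\begin{lemma}[Truth lemma]\label{lem:truth}
$e(w,\theta)=w(\theta)$ for all $\theta\in\Sigma$ and $w\in W$.
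\end{lemma}

\begin{proof}
Let $T=v[\Delta]$. If $w\in W$ and $h\in H_T$, then $h\circ w\in W$. So for any formula $\chi$ the set $\{w(\chi):w\in W\}$ is invariant under $H_T$, and Lemma~\ref{lem:round} gives
\begin{equation}\label{eq:sym}
\inf_{w\in W}w(\chi)\in v[\Delta],\qquad \sup_{w\in W}w(\chi)\in v[\Delta].
\end{equation}
We argue by induction on $\theta$. Only the modal cases need proof, and in these $w(\theta)=v(\theta)$ for all $w\in W$.

\medskip\noindent
\emph{Case $\theta=\Box\psi$.} By the induction hypothesis, the value of $\Box\psi$ in the model is $a=\inf_w w(\sigma\to\psi)$. Since $\Box\psi\to\psi$ is a conjunct of $\sigma$, we have $w(\Box\psi)\le w(\sigma\to\psi)$ for all $w$, so $v(\Box\psi)\le a$.

Conversely, by \eqref{eq:sym} there is $\lambda\in\Delta$ with $a=v(\lambda)$. Every $w\in W$ satisfies $w(\lambda)=a\le w(\sigma\to\psi)$, that is, $\pi(w)\le w(\lambda\to\psi)$. Lemma~\ref{lem:key} gives $v(\Box(\lambda\to\psi))=1$. By rigidity and $(K_\Box)$,
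\[
a=v(\lambda)\le v(\Box\lambda)\le v(\Box\psi).
\]

\noindent
\emph{Case $\theta=\Diamond\psi$.} Now the value in the model is $b=\sup_w w(\sigma\wedge\psi)$. Since $\psi\to\Diamond\psi$ is a conjunct of $\sigma$, we have $b\le v(\Diamond\psi)$.

Conversely, by \eqref{eq:sym} there is $\mu\in\Delta$ with $b=v(\mu)$. Every $w\in W$ satisfies $w(\sigma\wedge\psi)\le b=w(\mu)$, that is, $\pi(w)\le w(\psi\to\mu)$. Lemma~\ref{lem:key} gives $v(\Box(\psi\to\mu))=1$. By $(P)$ and rigidity,
\[
v(\Diamond\psi)\le v(\Diamond\mu)\le v(\mu)=b.\qedhere
\]
\end{proof}

We can now deduce Theorems 4.1 and 4.2 and Corollary 4.1 of \cite{RTEG}. Weak completeness is the case $\Gamma=\emptyset$.

\begin{theorem}[Finite strong completeness of $\KF$]\label{thm:compl}
For every finite set of formulas $\Gamma\cup\{\varphi\}$, we have $\Gamma\models_{\PG}\varphi$ iff $\Gamma\vdash_{\KF}\varphi$.
\end{theorem}

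\begin{proof}
Soundness follows from Lemma~\ref{lem:sound}, as modus ponens preserves the value $1$ at each world. If $\Gamma\nvdash_{\KF}\varphi$, Proposition~\ref{prop:G} gives a valuation $v$ with $v(\Gamma\cup\Th)=1$ and $v(\varphi)<1$. Form the canonical model for $v$ and the set $\Sigma$ of subformulas of $\Gamma\cup\{\varphi\}$. By Lemma~\ref{lem:truth}, at its world $v$ all members of $\Gamma$ have value $1$ and $\varphi$ does not.
\end{proof}

\begin{corollary}[Finite strong completeness of $\KD$]\label{cor:D}
For every finite set of formulas $\Gamma\cup\{\varphi\}$, the following are equivalent:
\[
\text{(i) }\Gamma\models_{\PNG}\varphi;\qquad
\text{(ii) }\Gamma\cup\{\Diamond\top\}\vdash_{\KF}\varphi;\qquad
\text{(iii) }\Gamma\vdash_{\KD}\varphi .
\]
\end{corollary}

\begin{proof}
In any model, $e(w,\Diamond\top)=\sup_y\pi(y)$. So (i) says that $\Gamma\cup\{\Diamond\top\}\models_{\PG}\varphi$, which gives (ii) by Theorem~\ref{thm:compl}. Clearly (ii) implies (iii). Finally, (iii) implies (i) by Lemma~\ref{lem:sound} and the validity of $\Diamond\top$ in normalised models.
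\end{proof}

\begin{remark}
A side statement in \cite[Theorem 4.3]{RTEG} asserts that adding $\Box\varphi\to\varphi$ and $\varphi\to\Diamond\varphi$ to $\KF$ gives the logic of the models with $\pi$ constantly $1$. We omit it because it fails as stated. The formula $\Diamond\neg p\vee\neg\Diamond\neg p$ is valid in those models, since $\neg p$ takes only the values $0$ and $1$. Now take the G\"odel--Kripke model on $\{x,y\}$ with $e(x,p)=1$ and $e(y,p)=0$, where $R$ is $1$ on the diagonal and $\frac12$ off it. This model is reflexive, transitive and Euclidean, so it validates the extended logic, but the formula has value $\frac12$ at $x$. The missing axiom is $\Box(\Box\varphi\vee\psi)\to(\Box\varphi\vee\Box\psi)$; see \cite{CR,CMRT}.
\end{remark}

\section{Decidability}\label{sec:dec}

Finite $\Pi G$-models do not suffice for $\KF$: they all validate the non-theorem $\Box\neg\neg p\to\neg\neg\Box p$. For this reason \cite{RTEG} adapts the rounded semantics of \cite{CMRR}. We follow the two steps of those papers, with Lemma~\ref{lem:round} replacing the case analysis in the first.

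\begin{definition}[\cite{RTEG}]
A \emph{$\Pi GF$-model} $\langle W,\pi,T,e\rangle$ is a $\Pi G$-model together with a finite set $T$, where $\{0,1\}\subseteq T\subseteq[0,1]$, in which the modal clauses are changed to
\begin{align*}
e(w,\Box\psi)&=\Bigl\lfloor\inf_{y\in W}\bigl(\pi(y)\Rightarrow e(y,\psi)\bigr)\Bigr\rfloor_T,\\
e(w,\Diamond\psi)&=\Bigl\lceil\sup_{y\in W}\min\bigl(\pi(y),e(y,\psi)\bigr)\Bigr\rceil_T.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:up}
If $\varphi$ is not valid in some $\Pi GF$-model, then it is not valid in some $\Pi G$-model.
\end{lemma}

\begin{proof}
Given $\langle W,\pi,T,e\rangle$, define a $\Pi G$-model on $W\times H_T$ by $\pi'(w,h)=h(\pi(w))$ and $e'((w,h),p)=h(e(w,p))$. We show by induction that $e'((w,h),\theta)=h(e(w,\theta))$ for all $\theta$. Taking $h$ to be the identity then proves the lemma.

The propositional steps follow from Lemma~\ref{lem:hom}. By the induction hypothesis and Lemmas~\ref{lem:hom} and~\ref{lem:round},
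\begin{align*}
e'((w,h),\Box\psi)&=\inf_{y\in W,\ g\in H_T}g\bigl(\pi(y)\Rightarrow e(y,\psi)\bigr)=e(w,\Box\psi),\\
e'((w,h),\Diamond\psi)&=\sup_{y\in W,\ g\in H_T}g\bigl(\min(\pi(y),e(y,\psi))\bigr)=e(w,\Diamond\psi).
\end{align*}
Both values lie in $T$, so $h$ fixes them.
\end{proof}

\begin{lemma}\label{lem:down}
Let $\varphi$ have $m$ modal subformulas. If $\varphi$ is not valid in some $\Pi G$-model, then it is not valid in some $\Pi GF$-model with at most $m+1$ worlds and $|T|\le m+2$.
\end{lemma}

\begin{proof}
Let $e(x,\varphi)<1$ in $\langle W,\pi,e\rangle$. Let $T$ consist of $0$, $1$ and the values of the modal subformulas of $\varphi$. For each subformula $\Box\psi$ choose a world $y$, and for each subformula $\Diamond\psi$ a world $z$, such that
\[
\lfloor\pi(y)\Rightarrow e(y,\psi)\rfloor_T=e(x,\Box\psi),\qquad
\lceil\min(\pi(z),e(z,\psi))\rceil_T=e(x,\Diamond\psi).
\]
This is possible because the right-hand sides are an infimum and a supremum that lie in the finite set $T$. Let $W'$ consist of $x$ and the chosen worlds, and restrict $\pi$ and the values of the variables to $W'$.

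By induction, each subformula of $\varphi$ keeps its values on $W'$ in the resulting $\Pi GF$-model. Indeed, for $\Box\psi$ the infimum over $W'$ lies between $e(x,\Box\psi)$ and $\pi(y)\Rightarrow e(y,\psi)$, so it is rounded down to $e(x,\Box\psi)$. For $\Diamond\psi$ the supremum over $W'$ lies between $\min(\pi(z),e(z,\psi))$ and $e(x,\Diamond\psi)$, so it is rounded up to $e(x,\Diamond\psi)$.
\end{proof}

Let $\ell(\varphi)$ be the length of $\varphi$. Since $m\le\ell(\varphi)$, the two lemmas give Theorem 5.1 of \cite{RTEG}.

\begin{theorem}\label{thm:fmp}
$\models_{\PG}\varphi$ iff $\varphi$ is valid in every $\Pi GF$-model $\langle W,\pi,T,e\rangle$ with $|W|+|T|\le2(\ell(\varphi)+2)$.
\end{theorem}

\begin{corollary}
Both $\KF$ and $\KD$ are decidable.
\end{corollary}

\begin{proof}
Whether $\varphi$ is valid in a finite $\Pi GF$-model depends only on the relative order of the elements of $T$ and the numbers $\pi(w)$ and $e(w,p)$, for $p$ occurring in $\varphi$. So by Theorems~\ref{thm:compl} and~\ref{thm:fmp}, checking finitely many orderings decides whether $\vdash_{\KF}\varphi$. By Corollary~\ref{cor:D} and the propositional deduction theorem, $\vdash_{\KD}\varphi$ iff $\vdash_{\KF}\Diamond\top\to\varphi$.
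\end{proof}

\section{Conclusions}\label{sec:concl}

We have obtained the completeness and decidability theorems of \cite{RTEG} for $\KF$ and $\KD$ from propositional completeness alone. The modal axioms are needed at just one valuation. The other worlds of the canonical model are constrained only by finitely many truth values, and the resulting symmetry does the work of the witness constructions. The completeness argument never uses $(K_\Diamond)$, so it also shows that this axiom follows from the other axioms of $\KF$.

\end{document}
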